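\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{mdframed}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\sR}{\mathbb{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rt}{r_{\mathrm{tan}}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\nm}[1]{\left\lVert #1\right\rVert}

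\title{Optimal splitting for monotone inclusions with a cocoercive operator:\\ a tangent residual of order $o(1/k^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inclusion $0\in M(z)+C(z)$, where $M$ is maximally monotone and $C$ is $\beta$-cocoercive. Accelerated splitting methods reduce its tangent residual at the rate $o(1/k)$, whereas the order $1/k^2$ is available in convex minimization. We show that the quadratic order does not require an objective function. After $N$ iterations, an anchored Peaceman--Rachford method with sinusoidal step sizes has a tangent residual of at most $\beta^{-1}\tan^2\frac{\pi}{2N+2}$ times the initial distance to the solution set. The method reproduces the basic inequality of one proximal step for $M+C$ of length $\beta\cot^2\frac{\pi}{2N+2}$, and this length is exactly optimal among deterministic methods that evaluate $N$ resolvents of $M$. Restarting gives the rate $o(1/k^2)$ together with weak convergence to a solution. If $C$ can only be evaluated explicitly, a variant has the rate $o(1/\ell)$ after $\ell$ forward steps while making only $\bO(\sqrt{\ell})$ backward steps. Both orders are optimal, and no such saving is possible when $C$ is merely monotone and Lipschitz continuous. We also obtain a primal-dual full splitting algorithm with a Karush--Kuhn--Tucker residual of order $o(1/k^2)$ for strongly monotone inclusions under linear constraints.
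\end{abstract}

\noindent\textbf{Key Words.} monotone inclusion, Peaceman--Rachford splitting, forward-backward algorithm, tangent residual, Lyapunov analysis, oracle complexity, convergence of the iterates, primal-dual algorithm

\vspace{1ex}
\noindent\textbf{AMS subject classification.} 47H05, 49M29, 65K15, 68Q25, 90C25

\section{Introduction and related works}

\subsection{Splitting with a cocoercive operator}

Monotone inclusions are a common model for convex programs, variational inequalities and Nash equilibrium problems. When the operator is a sum, they are solved by splitting, that is, by working with one summand at a time \cite{BC,LM,Passty}. This paper determines how fast splitting can be when one of two summands is cocoercive.

Throughout, $\sH$ is a real Hilbert space, $M\colon\sH\to2^{\sH}$ is maximally monotone, and $C\colon\sH\to\sH$ satisfies, for some $\beta>0$,
\[
\ip{C(z)-C(y)}{z-y}\ge\beta\nm{C(z)-C(y)}^2\qquad\forall y,z\in\sH .
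\]
We consider the problem
\begin{equation}\label{pb}
0\in M(z)+C(z),
\end{equation}
whose solution set $\Z$ is assumed to be nonempty. A \emph{backward step} is one evaluation of the resolvent $J_{\gamma M}:=(\Id+\gamma M)^{-1}$, with any $\gamma>0$. A \emph{forward step} is one evaluation of $C$. Accuracy is measured by the \emph{tangent residual}
\[
\rt(z):=\dist\big(0,M(z)+C(z)\big).
\]
The classical forward-backward method $z_{k+1}=J_{\gamma M}(z_k-\gamma C(z_k))$, with $0<\gamma<2\beta$, alternates the two kinds of steps, and its residual is $o(1/\sqrt k)$ \cite{DY16}.

\subsection{Related works}

For a nonexpansive map $T$, the anchored iteration of Halpern \cite{Halpern},
\begin{equation}\label{halpern}
(\forall k\ge1)\quad z_k:=\frac{1}{k+1}z_0+\frac{k}{k+1}T(z_{k-1}),
\end{equation}
has a fixed-point residual of order $\bO(1/k)$; see Lieder \cite{Lieder}, Kim \cite{Kim} and Diakonikolas \cite{Dia}. Anchored Douglas--Rachford and Peaceman--Rachford methods have the same order \cite{TL,ZYS}. Momentum and correction terms improve it to $o(1/k)$ and give weak convergence, as shown by Maing\'e \cite{Mainge} and by Bo\c t and Nguyen \cite{BN}. Our starting point is the \emph{Fast Forward-Backward algorithm} of Bo\c t, Nguyen and Zong \cite{BNZ}, which for $\alpha>2$ reads
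\[
(\forall k\ge1)\quad
\begin{dcases}
y_k:=z_k+\frac{k}{k+\alpha}(z_k-z_{k-1})+\frac{2k+\alpha}{2(k+\alpha)}(y_{k-1}-z_k);\\
z_{k+1}:=J_{\gamma M}\big(y_k-\gamma C(z_k)\big).
\end{dcases}
\]
For suitable $\gamma$, they proved that its iterates converge weakly and that $\rt(z_k)=o(1/k)$. They also derived from it a primal-dual method for linearly constrained minimization.

Park and Ryu \cite{PR} showed that \eqref{halpern} is exactly optimal among deterministic methods that access a nonexpansive map as a black box. The order $1/k$ has therefore become the benchmark for first-order methods for monotone inclusions, and faster rates have been sought through derivatives of the operator; see, for instance, \cite{JY}. This lower bound, however, concerns one fixed map. A splitting method has access to two operators and may change its step sizes.

When $M$ and $C$ are a subdifferential and a gradient, more is known. Nesterov \cite{Nes12} obtained a gradient norm of order $\log^2N/N^2$ by regularization. The logarithm was removed through the method of Kim and Fessler \cite{KF}, which Lee, Park and Ryu \cite{LPR} extended to composite problems. These proofs rely on function values.

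The closest results without function values use strong monotonicity. If one summand is strongly monotone, the variable step size methods of \cite{CP,BCHH,DY17} approach the solution at the rate $\bO(1/k)$. Since $C^{-1}$ is strongly monotone, they approximate the dual solution of \eqref{pb} at this rate. If strong monotonicity and cocoercivity are both present, Giselsson \cite{Gis} proved linear rates for Douglas--Rachford splitting that depend on the square root of the condition number. Brice\~no-Arias, Rold\'an and Taylor \cite{BRT} recently exploited the cocoercivity of both summands through relaxed resolvents. The same square root governs the expected number of proximal steps of the randomized method ProxSkip \cite{MMSR} and of its extension to variational inequalities \cite{ZCSL}.

Combining such linear rates with Tikhonov regularization leads to $\bO(\varepsilon^{-1/2}\log(1/\varepsilon))$ backward steps for an accuracy $\varepsilon$ fixed in advance. We have not seen this consequence in print, but it is the analogue of \cite{Nes12} and a second natural benchmark for our results.

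\subsection{Our contributions}

An exact proximal step $z=J_{\Lambda(M+C)}(z_0)$ produces a vector $r\in M(z)+C(z)$ with
\begin{equation}\label{proxineq}
\ip{z_0-z}{r}\ge\Lambda\nm{r}^2 .
\end{equation}
This inequality alone implies $\rt(z)\le\dist(z_0,\Z)/\Lambda$. We find the largest $\Lambda$ for which a deterministic splitting method can guarantee it with $N$ backward steps. The value is
\begin{equation}\label{LambdaN}
\Lambda_N:=\beta\cot^2\frac{\pi}{2N+2}\ \ge\ \frac{4\beta N^2}{\pi^2}.
\end{equation}
It is attained by an explicit method that uses one resolvent of each operator per iteration (Theorem~\ref{thm:main}). It cannot be exceeded even if $C$ is completely known and \eqref{pb} is the minimization of a convex quadratic function over a subspace (Theorem~\ref{thm:lower}). In this sense, the nonlinear and nonsymmetric problem \eqref{pb} is exactly as hard as a symmetric linear system. We further prove the following.

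\begin{enumerate}
\item A restarted version, which needs no target accuracy and no bound on $\dist(z_0,\Z)$, converges weakly to a solution and satisfies
\[
\rt(z_k)=o\left(\frac1{k^2}\right)\quad\text{as }k\to+\infty,
\]
where $k$ counts the backward steps (Theorem~\ref{thm:conv}).

\item Resolvents of $C$ can be avoided. A residual $\varepsilon$ is reached with $\bO(\varepsilon^{-1})$ forward steps and $\bO(\varepsilon^{-1/2})$ backward steps (Theorem~\ref{thm:fb}), and neither order can be improved. With the same assumptions and oracles as in \cite{BNZ}, we keep weak convergence and the rate $o(1/\ell)$ in the number $\ell$ of forward steps, but use $\bO(\sqrt\ell)$ backward steps instead of $\ell$.

\item The gain is due to cocoercivity. If $C$ is only monotone and Lipschitz continuous, then $\Omega(\varepsilon^{-1})$ backward steps are necessary (Theorem~\ref{thm:lower}).

\item The rate $o(1/k^2)$ persists when $C$ is composed with a linear operator that is only evaluated explicitly. This gives a primal-dual full splitting algorithm for strongly monotone inclusions under linear constraints (Theorem~\ref{thm:constr}).
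\end{enumerate}

The little-$o$ statements concern the output of the last completed restart, not the inner iterates. Exact optimality refers to \eqref{proxineq}; for the tangent residual itself, our upper and lower bounds differ asymptotically by the factor $\pi$.

\section{The proposed algorithms}

In this section we introduce the basic method, then its forward-backward variant, and finally the restart scheme. For an integer $N\ge1$, let
\[
\omega:=\frac{\pi}{2N+2}\qquad\text{and}\qquad S_j:=\frac{\sin(j\omega)}{\sin\omega}.
\]
Note that $S_j\ge1$ for $1\le j\le2N+1$. For $1\le k\le N$ we define
\begin{equation}\label{coef}
s_k:=\frac{S_k\cos\omega}{S_{k+1}},\qquad t_k:=\frac{S_k}{S_{k+1}\cos\omega},\qquad
\gamma_k:=\beta S_{2k}\cos\omega,\qquad\delta_k:=\beta(S_{2k+1}-1).
\end{equation}

\begin{mdframed}
\begin{algo}\label{algo:pr}
Let $N\ge1$, $z_0\in\sH$ and $y_0:=z_0$. Compute
\[
(k=1,\dots,N)\quad
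\begin{dcases}
v_k:=z_0+s_k(y_{k-1}-z_0)-\gamma_kC(y_{k-1});\\
x_k:=J_{\gamma_kM}(v_k),\qquad\xi_k:=(v_k-x_k)/\gamma_k;\\
y_k:=J_{\delta_kC}\big(z_0+t_k(x_k-z_0)-\delta_k\xi_k\big),
\end{dcases}
\]
and return $x_N$ and $r_N:=\xi_N+C(x_N)$.
\end{algo}
\end{mdframed}

\begin{rmk}
We have $\xi_k\in M(x_k)$, so $r_N\in M(x_N)+C(x_N)$. With $s_k=t_k=1$ and $\gamma_k=\delta_k$ constant, the scheme would be the Peaceman--Rachford method. Here the step sizes rise to about $2\beta N/\pi$ and then fall. Since $t_N=1$ and $\delta_N=0$, the last resolvent of $C$ is the identity and $y_N=x_N$. For $1\le k<N$, the value $C(y_k)$ can be read off from the resolvent equation. The total cost is therefore $N$ resolvents of $M$, $N-1$ resolvents of $C$ and two forward steps.
\end{rmk}

In terms of $p_k:=\xi_k+C(y_{k-1})$ and $q_k:=\xi_k+C(y_k)$, the algorithm takes the symmetric form
\begin{equation}\label{sym}
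x_k-z_0=s_k(y_{k-1}-z_0)-\gamma_kp_k,\qquad y_k-z_0=t_k(x_k-z_0)-\delta_kq_k .
\end{equation}
We attach a discrete energy to each half of an iteration:
\begin{align*}
\E_k&:=\ip{x_k-z_0}{p_k}+\beta S_kS_{k+1}\cos\omega\,\nm{p_k}^2,\\
\F_k&:=\ip{y_k-z_0}{q_k}+\beta\big(S_{k+1}^2-1\big)\nm{q_k}^2 .
\end{align*}
The next lemma, proved in Appendix~\ref{app:proofs}, shows that neither energy becomes positive.

\begin{lem}\label{lem:pr}
We have $\E_1=0$, $\F_k\le t_k\E_k$ for $1\le k\le N$, and $\E_{k+1}\le s_{k+1}\F_k$ for $1\le k<N$.
\end{lem}

\begin{thm}\label{thm:main}
The output of Algorithm~\ref{algo:pr} satisfies $\ip{z_0-x_N}{r_N}\ge\Lambda_N\nm{r_N}^2$ and
\[
\rt(x_N)\le\nm{r_N}\le\frac1\beta\tan^2\left(\frac{\pi}{2N+2}\right)\dist(z_0,\Z)\le\frac{\pi^2\,\dist(z_0,\Z)}{4\beta N^2}.
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:pr} gives $\F_N\le0$. This is the first claim, because $y_N=x_N$, $q_N=r_N$ and $S_{N+1}^2-1=\cot^2\omega$. For $z_*\in\Z$, the monotonicity of $M+C$ gives $\ip{x_N-z_*}{r_N}\ge0$. Hence
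\[
\Lambda_N\nm{r_N}^2\le\ip{z_0-z_*}{r_N}\le\nm{z_0-z_*}\nm{r_N}.
\]
Finally, $x\mapsto1/x-\cot x$ is increasing on $(0,\pi/2]$, so $\cot\omega\ge1/\omega-2/\pi=2N/\pi$.
\end{proof}

We next remove the resolvents of $C$. Since the step sizes are of order $\beta N$, we can afford $\bO(N)$ forward steps per iteration, which reduce the error in a resolvent by a constant factor only. The following variant is damped so as to tolerate such errors.

Its design uses three known ideas. Inner loops that separate two oracle counts are the principle of Lan's sliding methods \cite{Lan}. Evaluating both operators around a common primal-dual pair comes from projective splitting \cite{ES}. In the proof we regard the iterates as running averages of auxiliary points, as in \cite{Cut}.

For $1\le k\le N$ let
\[
\eta_k:=\frac{\beta}{50}\min\{k,\,N+50-k\},\qquad W_k:=\sum_{i=1}^k\eta_i,\qquad\tau_k:=\frac{\eta_k}{W_k},\qquad n_k:=\left\lceil\frac{6\eta_k}{\beta}\right\rceil+5 .
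\]
We have not tried to optimize these constants.

\begin{mdframed}
\begin{algo}\label{algo:fb}
Let $N\ge1$, $z_0\in\sH$, $x_0:=y_0:=z_0$ and $\xi_0:=0$. For $k=1,\dots,N$ compute
\[
\begin{dcases}
m_k:=\tau_kz_0+\frac{1-\tau_k}{2}(x_{k-1}+y_{k-1}),\qquad h_k:=\frac{(1-\tau_k)\eta_k}{2}\big(\xi_{k-1}+C(y_{k-1})\big);\\
v_k:=m_k+h_k-\eta_kC(y_{k-1}),\qquad x_k:=J_{\eta_kM}(v_k),\qquad\xi_k:=(v_k-x_k)/\eta_k;\\
y_{k,0}:=\tau_kz_0+(1-\tau_k)y_{k-1}-h_k;\\
y_{k,i}:=\frac{y_{k,0}}{i+1}+\frac{i}{i+1}\Big(y_{k,i-1}-\frac{2\beta}{\beta+\eta_k}F_k(y_{k,i-1})\Big)\quad(i=1,\dots,n_k);\\
y_k:=y_{k,n_k},
\end{dcases}
\]
where $F_k(y):=y+\eta_k\big(C(y)-C(y_{k-1})\big)-m_k+h_k$. Return $x_N$ and $r_N:=\xi_N+C(x_N)$.
\end{algo}
\end{mdframed}

With $P_k:=W_k(\xi_k+C(y_k))$ and $D_k:=W_k(x_k-y_k)$, the energy of this scheme is
\[
\G_k:=\ip{x_k-z_0}{P_k}+\frac14\nm{P_k}^2+\frac1{4\eta_k^2}\nm{D_k}^2 .
\]
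Its last term forces $x_k$ and $y_k$ together as the step size falls. The function $k\mapsto\min\{k,N+50-k\}$ is concave and vanishes at $0$, so $\eta_i\ge(i/k)\eta_k$ for $i\le k$. Consequently,
\begin{equation}\label{tau}
\tau_k\le\frac2{k+1}\qquad\text{and}\qquad\tau_k\eta_k\le\frac\beta{25}.
\end{equation}
The following lemma is also proved in Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:fb}
The iterates of Algorithm~\ref{algo:fb} satisfy $\G_N\le\dots\le\G_1\le0$.
\end{lem}

\begin{thm}\label{thm:fb}
Algorithm~\ref{algo:fb} makes $N$ backward steps and between $6W_N/\beta$ and $6W_N/\beta+7N+2$ forward steps, where $\beta N^2/200\le W_N\le\beta N(N+1)/100$. Its output satisfies
\[
\rt(x_N)\le\nm{r_N}\le\frac{6\,\dist(z_0,\Z)}{W_N}.
\]
In particular, if $\dist(z_0,\Z)\le R$ and $0<\varepsilon\le R/\beta$, a tangent residual of at most $\varepsilon$ is obtained with
\[
\bO\left(\frac{R}{\beta\varepsilon}\right)\text{ forward steps}\qquad\text{and}\qquad\bO\left(\sqrt{\frac{R}{\beta\varepsilon}}\right)\text{ backward steps}.
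\]
\end{thm}

\begin{proof}
Iteration $k$ evaluates $C$ at $n_k+1$ points, and two more evaluations are made at $y_0$ and $x_N$. The bounds on $W_N$ follow from $\min\{k,N+1-k\}\le50\eta_k/\beta\le k$.

Let $z_*\in\Z$ and $c:=C(y_N)-C(z_*)$. Adding the inequalities $\ip{x_N-z_*}{\xi_N+C(z_*)}\ge0$ and $\ip{y_N-z_*}{c}\ge\beta\nm c^2$ gives
\[
\ip{x_N-z_*}{\xi_N+C(y_N)}\ge\beta\nm c^2+\ip{x_N-y_N}{c}\ge-\frac1{4\beta}\nm{x_N-y_N}^2 .
\]
We multiply by $W_N$ and use $\G_N\le0$, \eqref{tau} and $\eta_N\le\beta$. With $\varrho^2:=\nm{P_N}^2+\nm{D_N}^2/\beta^2$, this yields
\[
\nm{z_0-z_*}\varrho\ge\ip{z_0-z_*}{P_N}\ge\frac14\nm{P_N}^2+\frac{1-\tau_N\eta_N/\beta}{4\eta_N^2}\nm{D_N}^2\ge\frac6{25}\varrho^2 .
\]
Since $C$ is $\beta^{-1}$-Lipschitz continuous, we conclude that
\[
W_N\nm{r_N}\le\nm{P_N}+\nm{D_N}/\beta\le\sqrt2\,\varrho\le6\nm{z_0-z_*}.\qedhere
\]
\end{proof}

Both algorithms are \emph{routines} that, for every maximally monotone $M$, use $N$ backward steps and return $x_N$ and $r_N\in M(x_N)+C(x_N)$ with
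\begin{equation}\label{routine}
\nm{r_N}\le\frac{\dist(z_0,\Z)}{L_N},\qquad\text{where}\quad L_N\ge\frac{\beta N^2}{1200}.
\end{equation}
Here $L_N=\Lambda_N$ and $L_N=W_N/6$, respectively. To obtain a method without a horizon, we use a routine as the inner solver of the hybrid proximal extragradient method of Solodov and Svaiter \cite{SS}, with geometrically growing parameters.

\begin{mdframed}
\begin{algo}\label{algo:restart}
Let $u_0\in\sH$ and choose a routine. For $j\ge0$, set $\rho_j:=L_{2^j}/4$ and
\[
M_j:=M+\rho_j^{-1}(\Id-u_j).
\]
Run the routine for $M_j+C$ with $N=2^j$ and initial point $u_j$, call its output $(\bar z_j,e_j)$, and set
\[
\bar r_j:=e_j-\rho_j^{-1}(\bar z_j-u_j),\qquad u_{j+1}:=u_j-\rho_j\bar r_j .
\]
For $2^{j+1}-1\le k<2^{j+2}-1$, let $z_k:=\bar z_j$.
\end{algo}
\end{mdframed}

A resolvent of $M_j$ costs one backward step, because $J_{\gamma M_j}(v)=J_{\theta\gamma M}(\theta v+(1-\theta)u_j)$ with $\theta=\rho_j/(\rho_j+\gamma)$. Thus $z_k$ is the output of the last run that is completed within $k$ backward steps. Note also that $\bar r_j\in M(\bar z_j)+C(\bar z_j)$.

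\begin{thm}\label{thm:conv}
Let $z_*\in\Z$ and let $(z_k)_{k\ge1}$ be generated by Algorithm~\ref{algo:restart} with any routine satisfying \eqref{routine}. Then:
\begin{enumerate}
\item $(z_k)_{k\ge1}$ converges we	akly to a solution of \eqref{pb};
\item $\sum_{j\ge0}\rho_j^2\nm{\bar r_j}^2\le2\nm{u_0-z_*}^2$, and
\[
\rt(z_k)=o\left(\frac1{k^2}\right),\qquad\nm{C(z_k)-C(z_*)}=o\left(\frac1k\right)\qquad\text{as }k\to+\infty;
\]
\item if the routine is Algorithm~\ref{algo:fb}, then after $\ell$ forward steps the method has made $\bO(\sqrt\ell)$ backward steps, and its last output has tangent residual $o(1/\ell)$ as $\ell\to+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The operator $M_j+C$ is maximally monotone and $\rho_j^{-1}$-strongly monotone. It has a unique zero $w_j$, and $\nm{\bar z_j-w_j}\le\rho_j\nm{e_j}$. By \eqref{routine},
\[
4\rho_j\nm{e_j}\le\nm{u_j-w_j}\le\nm{u_j-\bar z_j}+\rho_j\nm{e_j}.
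\]
Since $u_{j+1}-\bar z_j=-\rho_je_j$, it follows that
\begin{equation}\label{hpe}
\nm{u_{j+1}-\bar z_j}\le\frac13\nm{u_j-\bar z_j}\qquad\text{and}\qquad\rho_j\nm{\bar r_j}\le\frac43\nm{u_j-\bar z_j}.
\end{equation}
Using $\ip{\bar z_j-z_*}{\bar r_j}\ge0$, we obtain
\[
\nm{u_{j+1}-z_*}^2-\nm{u_j-z_*}^2
=\nm{u_{j+1}-\bar z_j}^2-\nm{u_j-\bar z_j}^2-2\rho_j\ip{\bar z_j-z_*}{\bar r_j}\le-\frac89\nm{u_j-\bar z_j}^2 .
\]
Hence $\nm{u_j-z_*}$ converges for every $z_*\in\Z$, and $u_j-\bar z_j\to0$. Summing and using \eqref{hpe} gives the bound on the series in (ii). In particular, $\nm{\bar r_j}=o(4^{-j})$.

(i) Every weak sequential cluster point of $(u_j)$ is also one of $(\bar z_j)$. It belongs to $\Z$, because $\bar r_j\to0$ and the graph of $M+C$ is sequentially closed in the weak-strong topology. By Lemma~\ref{lem:opial}, $(u_j)$ converges weakly to a point of $\Z$, and so does $(\bar z_j)$.

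(ii) If $z_k=\bar z_j$, then $k<2^{j+2}$, which gives the rate of the residual. The second rate follows from $\beta\nm{C(\bar z_j)-C(z_*)}^2\le\ip{\bar z_j-z_*}{\bar r_j}$ and the boundedness of $(\bar z_j)$.

(iii) Let $j$ be the last completed run. By Theorem~\ref{thm:fb}, the ratio $\ell/4^j$ lies between two positive absolute constants. At that time fewer than $2^{j+2}$ backward steps have been made, and $\rt(\bar z_j)=o(4^{-j})$.
\end{proof}

\section{A primal-dual full splitting algorithm}

We now show that the quadratic rate survives composition with a linear operator, without inner loops and without linear systems. Let $\sX$ be a second real Hilbert space and $K\colon\sH\to\sX$ a bounded linear operator. In this section, $C$ is a $\beta$-cocoercive operator on $\sX$. We consider
\begin{equation}\label{pb:comp}
0\in M(z)+K^*C(Kz)
\end{equation}
and assume that it has a solution. We may suppose that $\nm K\le1$. Otherwise we replace $K$ by $K/\nm K$, $C$ by $\nm KC(\nm K\,\cdot)$, and $\beta$ by $\beta/\nm K^2$.

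\begin{mdframed}
\begin{algo}\label{algo:pd}
Let $N\ge1$, $z_0\in\sH$, $w_0:=z_0$ and $y_0:=Kz_0$. With the coefficients \eqref{coef}, compute
\[
(k=1,\dots,N)\quad
\begin{dcases}
v_k:=z_0+s_k(w_{k-1}-z_0)-\gamma_kK^*C(y_{k-1});\\
x_k:=J_{\gamma_kM}(v_k),\qquad\xi_k:=(v_k-x_k)/\gamma_k;\\
g_k:=\big(y_0+s_k(y_{k-1}-y_0)-Kx_k\big)/\gamma_k-C(y_{k-1});\\
y_k:=J_{\delta_kC}\big(y_0+t_k(Kx_k-y_0)-\delta_kg_k\big);\\
w_k:=z_0+t_k(x_k-z_0)-\delta_k\big(\xi_k+K^*C(y_k)\big),
\end{dcases}
\]
and return $x_N$ and $r_N:=\xi_N+K^*C(Kx_N)$.
\end{algo}
\end{mdframed}

Each iteration uses one resolvent of each of $M$ and $C$, and one application of each of $K$ and $K^*$.

\begin{prop}\label{prop:pd}
The output of Algorithm~\ref{algo:pd} satisfies $\ip{z_0-x_N}{r_N}\ge\Lambda_N\nm{r_N}^2$. Hence this algorithm is a routine for \eqref{pb:comp} with $L_N=\Lambda_N$, and Theorem~\ref{thm:conv}\,\textup{(i)--(ii)} holds with $K^*CK$ in place of $C$.
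\end{prop}

\begin{proof}
We use the lifting of O'Connor and Vandenberghe \cite{OV}. The operator $V\colon\sH\to\sX\times\sH$ given by $Vz:=(Kz,(\Id-K^*K)^{1/2}z)$ satisfies $V^*V=\Id$. On $\sX\times\sH$, define $\boldsymbol C(y,y'):=(C(y),0)$, which is $\beta$-cocoercive. Let $\boldsymbol M$ be the monotone operator with graph $\{(Vx,\boldsymbol\xi):V^*\boldsymbol\xi\in M(x)\}$.

A pair $(Vx,\boldsymbol\xi)$ with $Vx+\gamma\boldsymbol\xi=\boldsymbol v$ belongs to this graph exactly when $x=J_{\gamma M}(V^*\boldsymbol v)$. Thus $J_{\gamma\boldsymbol M}=VJ_{\gamma M}V^*$, and $\boldsymbol M$ is maximally monotone by Minty's theorem.

Run Algorithm~\ref{algo:pr} for $\boldsymbol M+\boldsymbol C$ from $Vz_0$, and write its iterates in bold. By induction on $k$,
\[
V^*\boldsymbol v_k=v_k,\qquad\boldsymbol x_k=Vx_k,\qquad V^*\boldsymbol\xi_k=\xi_k,\qquad V^*\boldsymbol y_k=w_k,
\]
and the first components of $\boldsymbol\xi_k$ and $\boldsymbol y_k$ are $g_k$ and $y_k$. Here the identity for $w_k$ is obtained by applying $V^*$ to the second equation in \eqref{sym}. Therefore $V^*\boldsymbol r_N=r_N$, and Theorem~\ref{thm:main} gives
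\[
\ip{z_0-x_N}{r_N}=\ip{Vz_0-\boldsymbol x_N}{\boldsymbol r_N}\ge\Lambda_N\nm{\boldsymbol r_N}^2\ge\Lambda_N\nm{r_N}^2 .
\]
The operator $K^*CK$ is $\beta$-cocoercive, and \eqref{routine} follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

As an application, let $B\colon\sX\to2^{\sX}$ be maximally monotone and $\mu$-strongly monotone. Let $A\colon\sX\to\sH$ be linear, scaled so that $\nm A\le1$. Let $D\subseteq\sH$ be nonempty, closed and convex, with normal cone $N_D$. We seek a pair $(x,\lambda)$ with
\begin{equation}\label{kkt}
0\in B(x)+A^*\lambda,\qquad\lambda\in N_D(Ax).
\end{equation}
This is the Karush--Kuhn--Tucker system of a variational inequality under the constraint $Ax\in D$. For $B=\partial f$ and $D=\{b\}$, it corresponds to minimizing $f$ subject to $Ax=b$.

The multipliers in \eqref{kkt} are the solutions of \eqref{pb:comp} with
\begin{equation}\label{dual}
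M:=N_D^{-1},\qquad C:=B^{-1},\qquad K:=-A^*,\qquad\beta:=\mu .
\end{equation}
By Moreau's identity, a resolvent of $M$ costs one projection onto $D$, and a resolvent of $C$ costs one resolvent of $B$. Each run also evaluates $B^{-1}$ twice, which is a resolvent of the monotone operator $B-\mu\Id$ up to scaling.

\begin{thm}\label{thm:constr}
Let $(x_*,\lambda_*)$ solve \eqref{kkt}. Let $(\lambda_k)_{k\ge1}$ be generated by Algorithm~\ref{algo:restart} with Algorithm~\ref{algo:pd} as the routine and the data \eqref{dual}, and let $\bar x_k:=B^{-1}(-A^*\lambda_k)$. Then:
\begin{enumerate}
\item $(\lambda_k)_{k\ge1}$ converges weakly to a multiplier of \eqref{kkt}, and $\nm{\bar x_k-x_*}=o(1/k)$;
\item the algorithm provides points $d_k\in D$ such that
\[
0\in B(\bar x_k)+A^*\lambda_k,\qquad\lambda_k\in N_D(d_k),\qquad\nm{A\bar x_k-d_k}=o\left(\frac1{k^2}\right);
\]
\item if $B=\partial f$ with $f$ proper, convex and lower semicontinuous, then $|f(\bar x_k)-f(x_*)|=o(1/k^2)$.
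\end{enumerate}
\end{thm}

\begin{proof}
The residual vector attached to $\lambda_k$ has the form $d_k-A\bar x_k$ with $d_k\in N_D^{-1}(\lambda_k)$. Thus (ii) and the weak convergence follow from Proposition~\ref{prop:pd}. The strong monotonicity of $B$ and the monotonicity of $N_D$ give
\[
\mu\nm{\bar x_k-x_*}^2\le\ip{\lambda_k-\lambda_*}{Ax_*-A\bar x_k}\le\ip{\lambda_k-\lambda_*}{d_k-A\bar x_k}.
\]
Since $(\lambda_k)$ is bounded, this completes (i). For (iii), the subgradient inequalities at $\bar x_k$ and $x_*$, together with the definition of $N_D$, yield
\[
\ip{\lambda_*}{d_k-A\bar x_k}\le\ip{\lambda_*}{Ax_*-A\bar x_k}\le f(\bar x_k)-f(x_*)\le\ip{\lambda_k}{Ax_*-A\bar x_k}\le\ip{\lambda_k}{d_k-A\bar x_k}.\qedhere
\]
\end{proof}

\begin{rmk}
For $B=\partial f$ and a prescribed number $N$ of iterations, the order $1/N^2$ can also be obtained by applying \cite{KF,LPR} to the dual problem. Theorem~\ref{thm:constr} does not require $B$ to be a subdifferential or to be Lipschitz continuous. Strong monotonicity cannot be omitted: for a merely convex objective, as in \cite{BNZ}, the worst-case order $1/k$ is optimal \cite{OX}.
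\end{rmk}

\section{Lower complexity bounds}

In this section, $\sH$ is infinite-dimensional and $z_0=0$; the constructions need only $\bO(N)$ dimensions. An \emph{$N$-step method} is any deterministic rule that is given a complete description of $C$, makes $N$ backward steps with adaptively chosen points and step sizes, and returns a point $z$. Its points need not lie in any linear span. As usual, $\rt(z)=+\infty$ if $M(z)=\emptyset$.

\begin{thm}\label{thm:lower}
Let $N\ge1$ and $\beta>0$. For every $N$-step method, the following hold.
\begin{enumerate}
\item For every $\Lambda>\Lambda_N$ there is an instance of \eqref{pb} on which no $r\in M(z)+C(z)$ satisfies \eqref{proxineq}.
\item There is an instance of \eqref{pb} with $\dist(z_0,\Z)=1$ on which
\[
\rt(z)\ge\frac1{\beta(N+1)}\tan\frac{\pi}{4N+4}\ge\frac{\pi}{4\beta(N+1)^2}.
\]
\item If $C$ is only required to be monotone and $\beta^{-1}$-Lipschitz continuous, then there is an instance with $\dist(z_0,\Z)\le1$ on which $\rt(z)\ge1/(\beta(N+2))$.
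\end{enumerate}
In all cases $M$ is the normal cone of a subspace and $C$ is affine. In \textup{(i)} and \textup{(ii)}, $C$ is the gradient of a convex quadratic function.
\end{thm}

The proof follows Nemirovsky's reduction of lower bounds to polynomial extremal problems \cite{Nem}, where the problem behind (ii) is classical. The reduction is supplied by the next lemma. Its proof, in Appendix~\ref{app:proofs}, distributes a chain between the two operators, in the manner of Woodworth and Srebro \cite{WS}.

\begin{lem}\label{lem:chain}
Let $n:=N+1$, let $0<\theta_1<\dots<\theta_n\le1$, and let $\nu_1,\dots,\nu_n>0$ have sum $1$. For every $N$-step method there are a finite-dimensional subspace $E$ and a $1$-cocoercive gradient $C$ of a convex quadratic function with the following properties. For $M=N_E$, problem \eqref{pb} has a unique solution, of norm $1$. If the output $z$ lies in $E$, then there is a polynomial $p$ with $\deg p\le N$ and $p(0)=1$ such that every $r\in M(z)+C(z)$ satisfies
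\[
\nm r^2\ge\sum_{i=1}^n\nu_i\theta_i^2p(\theta_i)^2,\qquad\ip{z_0-z}{r}=\sum_{i=1}^n\nu_i\theta_ip(\theta_i)\big(1-p(\theta_i)\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By scaling $C$ we may take $\beta=1$. We may also assume that the output lies in the domain of $M$, since otherwise there is nothing to prove.

Let $n:=N+1$ and let $T_n$ be the Chebyshev polynomial of degree $n$. For $\frac\pi{2n}\le\varphi<\frac\pi n$, set
\[
Q(\theta):=T_n\big((1+\cos\varphi)(1-\theta)-1\big),\qquad a:=\frac{\cos(\pi/n-\varphi)-\cos\varphi}{1+\cos\varphi}\ge0 .
\]
Then $Q(0)=\cos(n\varphi)=-Q(-a)$. The argument of $T_n$ equals $\cos(i\pi/n)$ at points $0<\theta_1<\dots<\theta_n=1$, where $Q(\theta_i)=(-1)^i$. Choose weights $\sigma_i>0$ with sum $1$ and
\[
\sigma_i\ \propto\ \Big(\theta_i(\theta_i+a)\prod_{j\ne i}|\theta_i-\theta_j|\Big)^{-1}.
\]
If $\deg h\le n-2$, then $\sum_i\sigma_iQ(\theta_i)\theta_i(\theta_i+a)h(\theta_i)$ is a multiple of the divided difference of $h$ at $n$ nodes, so it vanishes. Expanding the square, we obtain
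\begin{equation}\label{extremal}
\sum_{i=1}^n\sigma_i\widetilde Q(\theta_i)^2\ge1\qquad\text{whenever }\deg\widetilde Q\le n\text{ and }\theta(\theta+a)\text{ divides }\widetilde Q-Q .
\end{equation}

(i) The number $a$ depends continuously on $\varphi$. It vanishes at $\varphi=\frac\pi{2n}$ and tends to $\tan^2\frac\pi{2n}=1/\Lambda_N$ as $\varphi\to\frac\pi n$. Choose $\varphi$ with $a=1/\Lambda$. Then $\kappa:=\cos(n\varphi)\in(-1,0)$.

Apply Lemma~\ref{lem:chain} with $\nu_i:=c\,\sigma_i(1+\Lambda\theta_i)/\theta_i$, where $c>0$ normalizes the sum, and let $q(\theta):=(1+\Lambda\theta)p(\theta)$. The polynomial $\widetilde Q:=\kappa(2q-1)$ agrees with $Q$ at $0$ and at $-a$. By \eqref{extremal},
\[
\Lambda\nm r^2-\ip{z_0-z}{r}\ge c\sum_i\sigma_iq(\theta_i)\big(q(\theta_i)-1\big)
=\frac c4\Big(\sum_i\sigma_i\big(2q(\theta_i)-1\big)^2-1\Big)\ge\frac c4\Big(\frac1{\kappa^2}-1\Big)>0 .
\]

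(ii) Take $\varphi=\frac\pi{2n}$. Then $a=0$, $Q(0)=0$, and
\[
|Q'(0)|=\frac{n(1+\cos\varphi)}{\sin\varphi}=n\cot\frac\pi{4n}.
\]
Apply Lemma~\ref{lem:chain} with $\nu_i:=\sigma_i$, and \eqref{extremal} with $\widetilde Q(\theta):=Q'(0)\,\theta p(\theta)$. This gives $\nm r\ge1/|Q'(0)|$.

(iii) Write $\sH=\sH_0\times\sH_0$ and fix a unit vector $e_0\in\sH_0$. Let $m$ be the integer with $N+1\le2m\le N+2$, and let $c:=(2m)^{-1/2}$. The operator $C(x,y):=(y-ce_0,-x)$ is monotone and $1$-Lipschitz continuous. For orthonormal vectors $e_0,\dots,e_{2m}$, let $M:=N_{E_1\times E_2}$, where
\[
E_1:=\operatorname{span}\{e_{2i}+e_{2i+1}:0\le i<m\},\qquad E_2:=\operatorname{span}\{e_{2i+1}-e_{2i+2}:0\le i<m\}.
\]

For $1\le i\le N$, choose $e_i$ after the $i$-th query, orthogonal to both components of all query points so far. Choose the remaining vectors, which include $e_{2m}$, orthogonal also to both components of the output. The projection of the $i$-th query point onto $E_1\times E_2$ then depends only on $e_0,\dots,e_i$, so all answers are consistent with the final $M$.

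The point $\big(0,c\sum_{i<m}(e_{2i+1}-e_{2i+2})\big)$ is a solution of norm $1$. Let $v:=e_0+\dots+e_{2m-1}\in E_1$, and let $(x,y)\in E_1\times E_2$ be the output. Since $v+e_{2m}\perp E_2$ and $y\perp e_{2m}$, we have $y\perp v$. Every $r\in M(x,y)+C(x,y)$ therefore satisfies $\ip{r}{(v,0)}=-c$. Hence $\nm r\ge1/(2m)\ge1/(N+2)$.
\end{proof}

\begin{rmk}
The order of the number of forward steps in Theorem~\ref{thm:fb} is optimal as well. By \cite{PR}, for every deterministic method that evaluates a nonexpansive map $\ell$ times, there is such a map $T$, with a fixed point $z_*\ne z_0$, for which the output satisfies $\nm{z-T(z)}\ge2\nm{z_0-z_*}/(\ell+1)$. Taking $M=0$ and $C=(\Id-T)/(2\beta)$ gives $\rt(z)\ge\nm{z_0-z_*}/(\beta(\ell+1))$. Algorithm~\ref{algo:fb} thus meets the forward and the backward lower bound simultaneously, up to absolute constants.
\end{rmk}

\appendix
\section{Appendix}

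We first recall two known results and then prove the three technical lemmas.

\subsection{Preliminaries}

The first is Lieder's estimate for the Halpern iteration \cite{Lieder}.

\begin{lem}\label{lem:halpern}
Let $T\colon\sH\to\sH$ be nonexpansive with a fixed point $z_*$. The iterates \eqref{halpern} satisfy $\nm{z_k-T(z_k)}\le2\nm{z_0-z_*}/(k+1)$ for every $k\ge1$.
\end{lem}

The second is Opial's lemma; see \cite{BC}.

\begin{lem}\label{lem:opial}
Let $\Z\subseteq\sH$ be nonempty and let $(u_j)_{j\ge0}$ be a sequence in $\sH$. Suppose that $\nm{u_j-z}$ converges for every $z\in\Z$ and that all weak sequential cluster points of the sequence lie in $\Z$. Then $(u_j)_{j\ge0}$ converges weakly to a point of $\Z$.
\end{lem}

\subsection{Proofs of the technical lemmas}\label{app:proofs}

In the first two proofs we assume that $z_0=0$ and $\beta=1$. This amounts to translating the variable and replacing $M$ and $C$ by $\beta M$ and $\beta C$.

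\begin{proof}[Proof of Lemma~\ref{lem:pr}]
The addition formulas for the sine give
\begin{equation}\label{trig}
\begin{aligned}
S_{k+1}^2-S_k^2&=S_{2k+1},&\qquad S_{2k}S_{k+1}&=S_k(S_{2k+1}+1),\\
S_{k+1}^2-1&=S_kS_{k+2},&\qquad S_{k+1}(S_{k+2}-S_k)&=S_{2k+2}.
\end{aligned}
\end{equation}
Write $a_k:=S_kS_{k+1}\cos\omega$ and $b_k:=S_kS_{k+2}$, so that
\[
\E_k=\ip{x_k}{p_k}+a_k\nm{p_k}^2,\qquad\F_k=\ip{y_k}{q_k}+b_k\nm{q_k}^2 .
\]
Since $x_1=-\gamma_1p_1$ and $a_1=\gamma_1$, we have $\E_1=0$.

\emph{The step for $C$.} Let $1\le k\le N$. The first row of \eqref{trig} gives
\[
\frac1{s_k}-t_k=\frac{S_{2k+1}}{a_k},\qquad\frac{\gamma_k}{s_k}=S_{2k+1}+1 .
\]
By \eqref{sym}, $y_{k-1}=(x_k+\gamma_kp_k)/s_k$ and $y_k=t_kx_k-(S_{2k+1}-1)q_k$. Hence
\[
y_k-y_{k-1}-(q_k-p_k)=-\frac{S_{2k+1}}{a_k}\big(x_k+a_k(q_k+p_k)\big).
\]
Now $q_k-p_k=C(y_k)-C(y_{k-1})$. By cocoercivity, the left-hand side has a nonnegative inner product with $q_k-p_k$. This means that
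\[
\ip{x_k}{q_k}+a_k\nm{q_k}^2\le\E_k .
\]
We multiply by $t_k>0$. Since $t_kx_k=y_k+\delta_kq_k$ and $\delta_k+t_ka_k=S_{2k+1}-1+S_k^2=b_k$, we obtain $\F_k\le t_k\E_k$.

\emph{The step for $M$.} Let $1\le k<N$. We have $\delta_k=b_k-S_k^2=S_k(S_{k+2}-S_k)$. The last identity in \eqref{trig} therefore gives
\[
\frac{\delta_k}{t_k}=\gamma_{k+1},\qquad\frac1{t_k}-s_{k+1}=\frac{\gamma_{k+1}}{b_k},\qquad a_{k+1}-a_k=\gamma_{k+1}.
\]
By \eqref{sym}, $x_k=(y_k+\delta_kq_k)/t_k$ and $x_{k+1}=s_{k+1}y_k-\gamma_{k+1}p_{k+1}$. Hence
\[
x_{k+1}-x_k=-\frac{\gamma_{k+1}}{b_k}\big(y_k+b_k(p_{k+1}+q_k)\big).
\]
Since $p_{k+1}-q_k=\xi_{k+1}-\xi_k$, the monotonicity of $M$ yields
\[
\ip{y_k}{p_{k+1}}+b_k\nm{p_{k+1}}^2\le\F_k .
\]
We multiply by $s_{k+1}>0$. Since $s_{k+1}y_k=x_{k+1}+\gamma_{k+1}p_{k+1}$ and $s_{k+1}b_k=a_k$, we obtain $\E_{k+1}\le s_{k+1}\F_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fb}]
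For $k=1$ we have $\tau_1=1$, $y_{1,0}=0$ and $F_1(0)=0$, so $y_1=0$. Thus $x_1=-P_1$, $D_1=-\eta_1P_1$ and $\G_1=-\frac12\nm{P_1}^2\le0$.

Fix $2\le k\le N$, and write $\eta:=\eta_k$ and $\tau:=\tau_k$. The symbols $x,y,\xi,W,P,D$ refer to the index $k-1$, and their primed versions to the index $k$. Thus $W'-W=\eta$ and $W=(1-\tau)W'$. By \eqref{tau}, $\tau\le2/3$ and $\tau\le1/(25\eta)$.

\emph{Step 1: auxiliary variables.} Define
\[
\hat x:=\frac{W'x'-Wx}{\eta},\qquad\hat y:=\frac{W'y'-Wy}{\eta},\qquad d:=\frac{D}{2\eta},\qquad g:=W'\big(C(y')-C(y)\big),
\]
and
\[
u:=-\hat x-\tfrac12P,\qquad v:=g-d,\qquad e:=\hat y+\tfrac12P+v .
\]
We have $h_k/\tau=P/2$ and $m_k/\tau=Wx/\eta-d=Wy/\eta+d$. Dividing the equation $x'+\eta(\xi'+C(y))=m_k+h_k$ by $\tau$ gives $W'(\xi'+C(y))=P+u-d$. It follows that
\begin{equation}\label{updates}
P'=P+u+v,\qquad D'=D+\eta(\hat x-\hat y)=\eta(2d-u+v-e).
\end{equation}
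In the same way, we find
\begin{equation}\label{inner}
F_k(y')=\tau e,\qquad y'-y_{k,0}=\tau(e-v).
\end{equation}

\emph{Step 2: the error of the inner loop.} Up to an additive constant, $F_k$ equals $\Id+\eta C$. It is therefore $1$-strongly monotone and $(1+\eta)^{-1}$-cocoercive. It has a unique zero $y^\circ$, and $\nm{y'-y^\circ}\le\nm{F_k(y')}$.

The inner loop is the iteration \eqref{halpern} for the nonexpansive map $\Id-\frac2{1+\eta}F_k$, and $n_k+1\ge6(1+\eta)$. Lemma~\ref{lem:halpern} gives
\[
6\nm{F_k(y')}\le\nm{y_{k,0}-y^\circ}\le\nm{y_{k,0}-y'}+\nm{F_k(y')}.
\]
By \eqref{inner}, this implies $5\nm e\le\nm e+\nm v$, that is,
\begin{equation}\label{err}
\nm e\le\tfrac14\nm v .
\end{equation}

\emph{Step 3: the change of the energy.} For arbitrary $w,w',b,b'\in\sH$, expanding both sides shows that
\[
W'\ip{w'}{b'}-W\ip wb=\frac1\eta\ip{W'w'-Ww}{W'b'-Wb}-\frac{WW'}\eta\ip{w'-w}{b'-b}.
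\]
We apply this identity twice. First take $(w,w',b,b')=(x,x',\xi+C(y),\xi'+C(y))$ and use the monotonicity of $M$. Then take $(w,w',b,b')=(y,y',0,C(y')-C(y))$ and use the cocoercivity of $C$. We obtain
\[
W'\ip{x'}{\xi'+C(y)}-\ip xP\le\ip{\hat x}{u-d},\qquad
\ip{y'}{g}\le\ip{\hat y}{v+d}-\frac{1-\tau}\eta\nm g^2 .
\]
Moreover, $\ip{x'}{P'}=W'\ip{x'}{\xi'+C(y)}+\ip{y'}g+\ip{D'}g/W'$. Substituting $\hat x=-\frac12P-u$ and $\hat y=-\frac12P-v+e$, we arrive at
\begin{align*}
\ip{x'}{P'}-\ip xP\le{}&-\tfrac12\ip P{u+v}-\nm u^2-\nm v^2+\ip ev-\ip d{v-u-e}\\
&-\frac{1-\tau}\eta\nm g^2+\frac{\ip{D'}g}{W'} .
\end{align*}
By \eqref{updates}, the other two terms of the energy change as follows:
\begin{align*}
\tfrac14\nm{P'}^2-\tfrac14\nm P^2&=\tfrac12\ip P{u+v}+\tfrac14\nm{u+v}^2,\\
\frac{\nm{D'}^2}{4\eta^2}-\frac{\nm D^2}{4\eta_{k-1}^2}&=\ip d{v-u-e}+\tfrac14\nm{v-u-e}^2+\Big(1-\frac{\eta^2}{\eta_{k-1}^2}\Big)\nm d^2 .
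\end{align*}
We add the three relations and use $d=g-v$ and $1-\tau\ge1/3$. This gives
\[
\G_k-\G_{k-1}\le I_1+I_2+I_3-\frac1{3\eta}\nm g^2,
\]
where
\begin{align*}
I_1&:=-\tfrac12\nm u^2-\tfrac12\nm v^2+\tfrac12\ip e{u+v}+\tfrac14\nm e^2,\\
I_2&:=\tau\ip{2g-u-v-e}{g},\\
I_3&:=\Big(1-\frac{\eta^2}{\eta_{k-1}^2}\Big)\nm{g-v}^2 .
\end{align*}

\emph{Step 4: estimating the three terms.} By \eqref{err},
\[
I_1\le-\tfrac12\nm u^2-\tfrac12\nm v^2+\tfrac18\nm u\nm v+\tfrac9{64}\nm v^2\le-\tfrac14\nm u^2-\tfrac14\nm v^2 .
\]
By \eqref{err} and Young's inequality,
\[
I_2\le2\tau\nm g^2+\tau\nm g\big(\nm u+\tfrac54\nm v\big)\le\tfrac14\nm u^2+\tfrac18\nm v^2+\big(2\tau+\tfrac{33}8\tau^2\big)\nm g^2,
\]
and $2\tau+\frac{33}8\tau^2\le5\tau\le1/(5\eta)$.

If $\eta\ge\eta_{k-1}$, then $I_3\le0$. Otherwise $\eta=(N+50-k)/50\ge1$ and $\eta_{k-1}-\eta\le1/50$, so $1-\eta^2/\eta_{k-1}^2\le1/(25\eta)$. In both cases,
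\[
I_3\le\frac2{25\eta}\nm g^2+\frac2{25}\nm v^2 .
\]
Altogether,
\[
\G_k-\G_{k-1}\le\Big(-\frac14+\frac18+\frac2{25}\Big)\nm v^2+\Big(-\frac13+\frac15+\frac2{25}\Big)\frac{\nm g^2}\eta\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
\emph{Step 1: a tridiagonal model.} On $\sR^n$, let $T:=\operatorname{diag}(\theta_1,\dots,\theta_n)$ and $\zeta:=(\sqrt{\nu_1},\dots,\sqrt{\nu_n})$. The vectors $T\zeta,\dots,T^n\zeta$ are linearly independent. Let $e_1,\dots,e_n$ be their Gram--Schmidt orthonormalization; from now on we use coordinates in this basis.

Then $T$ is tridiagonal, and $T\zeta=c\,e_1$ with $c>0$. The vectors whose last coordinate vanishes are exactly those of the form $\zeta-p(T)\zeta$ with $\deg p\le N$ and $p(0)=1$.

Choose $\epsilon>0$ such that $T-\epsilon e_ne_n^\top$ is positive definite. Its Cholesky factorization in reverse order gives a lower bidiagonal factor, to which we append the row $\sqrt\epsilon\,e_n^\top$. We obtain an $(n+1)\times n$ matrix $F$ with
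\[
F^\top F=T,\qquad F_{11}\ne0,\qquad F_{n+1,n}\ne0,
\]
whose $i$-th column is supported on the rows $i$ and $i+1$. Similarly, $\Id-T=G^\top G$ for an $n\times n$ matrix $G$ whose $i$-th column is supported on the rows $i-1$ and $i$. If $\Id-T$ is singular, take for $G$ a cluster point of the Cholesky factors of $(1+\epsilon')\Id-T$ as $\epsilon'\downarrow0$.

\emph{Step 2: the instance.} Split $\sH$ into two orthogonal infinite-dimensional closed subspaces $\sH_1$ and $\sH_2$. Let $\Pi$ be the projection onto $\sH_1$, fix a unit vector $u_1\in\sH_1$, and set
\[
C(z):=\Pi z-\frac{c}{F_{11}}u_1 .
\]
This is a $1$-cocoercive gradient of a convex quadratic function, and we disclose it to the method. For orthonormal systems $u_1,\dots,u_{n+1}\in\sH_1$ and $w_1,\dots,w_n\in\sH_2$, define $V\colon\sR^n\to\sH$ by
\[
Ve_i:=\sum_jF_{ji}u_j+\sum_jG_{ji}w_j ,
\]
and let $E$ be its range. Then $V$ is an isometry, and $V^*C(Vt)=T(t-\zeta)$ for every $t\in\sR^n$. Hence $V\zeta$ is the unique solution for $M=N_E$, and it has norm $1$. Every resolvent of $M$ is the projection onto $E$.

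\emph{Step 3: the choice of the vectors.} Let $a_1,\dots,a_N$ be the query points of the method, and let $a_n:=z$ be its output. Once $a_i$ has been announced, choose the unit vectors $u_{i+1}\in\sH_1$ and $w_i\in\sH_2$ orthogonal to the vectors chosen before and to $a_1,\dots,a_i$.

For $j>i$, the vector $Ve_j$ is a combination of $u_j$, $u_{j+1}$, $w_{j-1}$ and $w_j$, all of which are orthogonal to $a_i$. The projection of $a_i$ onto $E$ is therefore $\sum_{j\le i}\ip{a_i}{Ve_j}Ve_j$. This involves only vectors that have already been chosen, so we can return it as the answer, and it is correct for the final instance.

If $z=Vt\in E$, then $0=\ip z{u_{n+1}}=F_{n+1,n}t_n$. Thus $t=\zeta-p(T)\zeta$ for some $p$ as in Step~1. Every $r\in N_E(z)+C(z)$ satisfies $V^*r=-Tp(T)\zeta$. The two assertions now follow from $\nm r\ge\nm{V^*r}$ and $\ip{z_0-z}r=-\ip t{V^*r}$.
\end{proof}

\end{document}
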